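# Tight bounds for conflict-free colouring of $K_{1,k}$-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhyravarapu, Gupta, Kalyanasundaram and Mathew proved that the open neighbourhoods of a $K_{1,k}$-free graph of maximum degree $\Delta$ can be conflict-free coloured with $O(k\log\Delta)$ colours. We improve this to $k+O(\log k\log\Delta)$. The new bound has the optimal order for all $3\le k\le\Delta+1$, and its second term also has the optimal order when $k\le\Delta^{1-\varepsilon}$. For closed neighbourhoods we show that the extremal value is $\Theta(\log k\log\Delta)$, for both ordinary and partial list colourings. For graphs with all degrees in $[\delta,\Delta]$, the closed-neighbourhood extremal value is $\Theta(\log\Delta\,\log(2\Delta/\delta))$. These results settle three questions of those authors. The lower bounds come from explicit graphs and an entropy argument.

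## 1. Introduction

Graphs are finite and simple, and $\log$ denotes $\log_2$. A graph is *$K_{1,k}$-free* if it has no induced $K_{1,k}$. Implied constants are absolute unless a subscript indicates otherwise.

A colouring is *conflict-free* on a set if some colour occurs exactly once on that set [6]. Let $\chi_{ON}(G)$ be the least number of colours in a vertex colouring of $G$ that is conflict-free on every open neighbourhood $N(v)$. Whenever we use this parameter, $G$ has no isolated vertices. Define $\chi_{CN}(G)$ in the same way for closed neighbourhoods $N[v]$.

The partial choice number $ch^*_{CN}(G)$ is the least $\ell$ with the following property. For any lists of size $\ell$, some of the vertices can be coloured from their lists so that the colouring is conflict-free on every $N[v]$. Giving one new colour to all uncoloured vertices shows that $\chi_{CN}\le ch^*_{CN}+1$.

Let $F_{ON}(k,\Delta)$ and $F_{CN}(k,\Delta)$ be the maxima of $\chi_{ON}$ and $\chi_{CN}$ over $K_{1,k}$-free graphs of maximum degree at most $\Delta$. We consider $3\le k\le\Delta+1$, since every graph of maximum degree at most $\Delta$ is $K_{1,\Delta+1}$-free.

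### Previous results

Pach and Tardos [12] proved that $\chi_{ON}\le\Delta+1$ and $\chi_{CN}\le2\chi_{ON}$. Bhyravarapu, Kalyanasundaram and Mathew [4] proved that $\chi_{CN}=O(\log^2\Delta)$. This is tight: Glebov, Szabó and Tardos [8] gave a random construction with $\chi_{CN}(G)=\Omega(\log^2|V(G)|)$. Dębski and Przybyło [5] showed that the extremal value for line graphs is $\Theta(\log\Delta)$.

For $K_{1,k}$-free graphs, Bhyravarapu, Gupta, Kalyanasundaram and Mathew [3] proved that $\chi_{ON}=O(k\log\Delta)$ and $\chi_{CN}=O(\log k\log|V(G)|)$. Gupta and Mathew then obtained the list bounds $ch^*_{CN}=O(\log^2\Delta)$ in general [9] and, in 2026, $ch^*_{CN}=O(k\log\Delta)$ for $K_{1,k}$-free graphs [10]. Subdividing every edge of $K_k$ once gives $F_{ON}\ge k$. The best bounds were therefore

$$\Omega(k+\log\Delta)\le F_{ON}(k,\Delta)\le O(\min\{k\log\Delta,\Delta\}),$$

$$\Omega(\log^2k+\log\Delta)\le F_{CN}(k,\Delta)\le O(\min\{k,\log\Delta\}\log\Delta).$$

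### New results

**Theorem 1 (open neighbourhoods).** There are absolute constants $c,C,\Delta_0>0$ such that the following hold for $3\le k\le\Delta+1$.

(a) $F_{ON}(k,\Delta)\le k+C\log k\log\Delta$.

(b) $F_{ON}(k,\Delta)=\Theta(k+\log k\log\Delta)$.

(c) If $\Delta\ge\Delta_0$ and $k\le\Delta/24$, then
$$F_{ON}(k,\Delta)\ge k+c\log\Delta\cdot\log\min\{k,\Delta/k\}.$$

In particular, for fixed $\varepsilon>0$, large $\Delta$ and $3\le k\le\Delta^{1-\varepsilon}$,
$$F_{ON}(k,\Delta)=k+\Theta_\varepsilon(\log k\log\Delta).$$
This last formula needs some restriction on $k$, because $F_{ON}\le\Delta+1$. We do not determine the second-order term throughout the range $k=\Delta^{1-o(1)}$.

**Theorem 2 (closed neighbourhoods).** For $3\le k\le\Delta+1$,
$$F_{CN}(k,\Delta)=\Theta(\log k\log\Delta).$$
The same holds with $ch^*_{CN}$ in place of $\chi_{CN}$.

**Theorem 3 (minimum degree).** For integers $1\le\delta<\Delta$, the maximum of $\chi_{CN}(G)$ over graphs with all degrees in $[\delta,\Delta]$ is
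$$\Theta\big(\log\Delta\cdot\log(2\Delta/\delta)\big).$$
The same holds for $\chi_{ON}$ if $\delta\ge202\log\Delta$.

The order in Theorem 3 was known for $\delta=\Theta(\Delta)$ [5] and for $\delta\le\Delta^{1-\varepsilon}$ [3]. For $\delta=\Theta(\Delta/\log^\varepsilon\Delta)$ with $0<\varepsilon\le1$, the best upper bound was $O(\log^{1+\varepsilon}\Delta)$ [3].

The theorems answer the first three open questions of [3].

1. The bound $\chi_{ON}=O(k\log\Delta)$ is not tight when $k\to\infty$.
2. The bound $\chi_{CN}=O(\log k\log\Delta)$ does hold.
3. The bound $O(\log^{1+\varepsilon}\Delta)$ is not tight for $\varepsilon>0$. The correct order is $\log\Delta\log\log\Delta$.

### Methods and credit

As in [3], we colour a set in which each outside vertex has between $d$ and $kd$ neighbours, where $d=\Theta(\log\Delta)$. We choose this set by a theorem of Favaron [7], so that it also induces a graph of maximum degree less than $d$. A two-stage random colouring then handles the small and large neighbourhoods simultaneously. Geometrically distributed colours, which underlie the first stage, were used in [12], and for lists in [9].

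Our lower bound uses many scales, as do the random constructions of Alon, Bar-Noy, Linial and Peleg [1] and of [8]. It also extends the comparison of palettes used in [5] for the line graph of a complete graph. The new step is to measure the entropy of a random palette at each scale. Every scale requires entropy $\Omega(\log\Delta)$, while one colour contributes only $O(1)$ to all scales together.

## 2. A colouring lemma

Throughout Sections 2 and 3, let $\Delta\ge2$ and
$$d=\lceil100\log\Delta\rceil .$$
If $X$ is a sum of independent indicator variables with mean $\mu\ge d$, the Chernoff bound [11, Corollary 4.6] gives
$$\Pr(|X-\mu|\ge\mu/2)\le2e^{-\mu/12}\le2\Delta^{-12}.\tag{1}$$

We use two forms of the Lovász Local Lemma.

**Lemma 4.** Consider independent random variables indexed by a finite set $S$, and finitely many events $\mathcal E_i$. Suppose that $\mathcal E_i$ is determined by the variables in a nonempty set $Y_i\subseteq S$. With positive probability no event occurs, provided one of the following holds.

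(a) Every event has probability at most $p$, every $Y_i$ meets $Y_j$ for at most $D$ indices $j\ne i$, where $D\ge1$, and $4pD\le1$.

(b) For every $v\in S$, we have $\sum_{i:\,v\in Y_i}2^{|Y_i|}\Pr(\mathcal E_i)\le\frac12$.

*Proof.* Part (a) is the symmetric Local Lemma. For (b), put $x_i=2^{|Y_i|}\Pr(\mathcal E_i)\le\frac12$. Then
$$x_i\prod_{j\ne i:\,Y_j\cap Y_i\ne\emptyset}(1-x_j)\ \ge\ x_i\prod_{v\in Y_i}\Big(1-\sum_{j:\,v\in Y_j}x_j\Big)\ \ge\ x_i2^{-|Y_i|}=\Pr(\mathcal E_i).$$
This is the hypothesis of the general Local Lemma [2, Lemma 5.1.1]. ∎

**Lemma 5.** Let $R\ge2$. Let $\mathcal A$ and $\mathcal B$ be families of nonempty subsets of a finite set $S$ such that:

(i) every $A\in\mathcal A$ has $|A|\le d$, and every point lies in at most $d$ members of $\mathcal A$;

(ii) every $B\in\mathcal B$ has $d\le|B|\le\min\{Rd,2\Delta\}$, and every point lies in at most $2\Delta$ members of $\mathcal B$.

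Put $J=\lceil\log R\rceil+1$ and $q=2^{27}d$. Then, from any lists of size $Jq=O(\log R\log\Delta)$, the set $S$ has a colouring that is conflict-free on every member of $\mathcal A\cup\mathcal B$.

*Proof.* We may assume that the colours are integers and that $\mathcal A\cap\mathcal B=\emptyset$.

**Stage 1: choosing blocks.** Sort the list of each point $v$ in increasing order and cut it into consecutive blocks $W_1(v),\dots,W_J(v)$ of size $q$. Independently for each $v$, choose $i(v)\in\{1,\dots,J\}$ with
$$\Pr(i(v)\ge j)=2^{1-j}\qquad(1\le j\le J),$$
and put $W(v)=W_{i(v)}(v)$. We claim that, for every integer $\theta$,
$$\Pr(\max W(v)\ge\theta)\le2\Pr(\min W(v)\ge\theta+1)+1/R.\tag{2}$$

If the left side is nonzero, let $j$ be the first index with $\max W_j(v)\ge\theta$. The left side then equals $2^{1-j}$. If $j=J$, this is at most $1/R$. If $j<J$, all later blocks lie strictly above $\theta$, so $\Pr(\min W(v)\ge\theta+1)\ge2^{-j}$. This proves (2).

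For $B\in\mathcal B$, let $\theta_B$ be the largest integer such that
$$\sum_{v\in B}\Pr(\min W(v)\ge\theta_B)\ge d.$$
It exists because $|B|\ge d$. Define the random sets
$$X_B=\{v\in B:\min W(v)\ge\theta_B\},\qquad Y_B=\{v\in B:\max W(v)\ge\theta_B\}.$$
Then $X_B\subseteq Y_B$. By (2) and the maximality of $\theta_B$,
$$d\le\mathbb E|X_B|\le\mathbb E|Y_B|\le2d+|B|/R\le3d.$$
By (1), except with probability at most $4\Delta^{-12}$ we have
$$|X_B|\ge d/2\quad\text{and}\quad|Y_B|\le9d/2.\tag{3}$$

Each $B$ meets at most $4\Delta^2$ members of $\mathcal B$, and $64\Delta^{-10}\le1$. By Lemma 4(a), we can fix the blocks so that (3) holds for every $B\in\mathcal B$.

**Stage 2: choosing colours.** Give each $v$ an independent uniform colour from $W(v)$. For $A\in\mathcal A$, put $X_A=Y_A=A$. For $E\in\mathcal A\cup\mathcal B$, let $\mathcal E_E$ be the event that no point of $X_E$ has a colour occurring exactly once on $Y_E$.

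It suffices to avoid all these events. This is clear for members of $\mathcal A$. For $B\in\mathcal B$, the colours on $X_B$ are at least $\theta_B$, while those on $B\setminus Y_B$ are less than $\theta_B$. So a point of $X_B$ whose colour is unique on $Y_B$ has a colour that is unique on $B$.

To bound $\Pr(\mathcal E_E)$, expose the colours on $Y_E\setminus X_E$ first, and then those on $X_E$ in a fixed order. Call a point of $X_E$ a *repeat* if its colour has already appeared. Conditional on all earlier colours, a point is a repeat with probability at most $|Y_E|/q<1$.

Suppose that $\mathcal E_E$ occurs. Then every non-repeat in $X_E$ shares its colour with a later repeat. Distinct non-repeats have distinct colours, so at least half the points of $X_E$ are repeats. A union bound over the subsets of $X_E$ of size $\lceil|X_E|/2\rceil$ gives
$$\Pr(\mathcal E_E)\le2^{|X_E|}\Big(\frac{|Y_E|}{q}\Big)^{|X_E|/2}=\Big(\frac{4|Y_E|}{q}\Big)^{|X_E|/2}.\tag{4}$$

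Let $A\in\mathcal A$ have size $a$. If $a=1$, then $\mathcal E_A$ is impossible. If $2\le a\le d$, then $16a/q\le1/4$, and (4) gives
$$2^{a}\Pr(\mathcal E_A)\le\Big(\frac{16a}{q}\Big)^{a/2}\le\frac{16a}{q}\,2^{2-a}\le\frac{32}{q}.$$
For $B\in\mathcal B$, (3) and (4) give
$$2^{|Y_B|}\Pr(\mathcal E_B)\le2^{9d/2}\Big(\frac{18d}{q}\Big)^{d/4}=\Big(\frac{18}{512}\Big)^{d/4}\le2^{-d}.$$
At every point, the sum in Lemma 4(b) is therefore at most $32d/q+2\Delta\cdot2^{-d}<1/2$. Hence all the events can be avoided. ∎

## 3. The upper bounds

**Lemma 6 (Favaron [7]).** Every graph $G$ has a vertex set $S$ such that each vertex in $S$ has at most $d-1$ neighbours in $S$, and each vertex outside $S$ has at least $d$ neighbours in $S$.

*Proof.* Choose $S$ to maximise $(d-\frac12)|S|-|E(G[S])|$. Removing a vertex with at least $d$ neighbours in $S$ would increase this quantity. So would adding a vertex with at most $d-1$ neighbours in $S$. ∎

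### Theorem 1(a) and the upper bound in Theorem 2

Let $G$ be $K_{1,k}$-free with maximum degree at most $\Delta$, and take $S$ from Lemma 6. Since $G[S]$ has maximum degree at most $d-1$, the set $S$ is a union of $d$ independent sets. Any vertex has at most $k-1$ neighbours in each of these sets. Hence
$$\mathcal B=\{N(v)\cap S:v\notin S\}$$
satisfies condition (ii) of Lemma 5 with $R=k$.

**Closed neighbourhoods.** The family $\mathcal A=\{N[v]\cap S:v\in S\}$ satisfies condition (i). Colour $S$ from its lists by Lemma 5 and leave the other vertices uncoloured. For $v\notin S$ we have $N[v]\cap S=N(v)\cap S$, so the colouring is conflict-free on every closed neighbourhood. Thus
$$\chi_{CN}(G)\le ch^*_{CN}(G)+1=O(\log k\log\Delta).$$

**Open neighbourhoods.** Let $I$ be the set of isolated vertices of $G[S]$. The family $\mathcal A=\{N(v)\cap S:v\in S\setminus I\}$ satisfies condition (i). By Lemma 5, we can colour $S$ with $O(\log k\log\Delta)$ colours so that the colouring is conflict-free on $N(v)\cap S$ for every vertex $v\notin I$.

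For $v\in I$, the set $N(v)$ is a nonempty subset of $V(G)\setminus S$. Since $I$ is independent, each vertex lies in at most $k-1$ of these sets.

Colour $V(G)\setminus S$ with $k$ new colours by the greedy argument of [12], as follows. Process its vertices in a fixed order. When colouring $u$, avoid the colour of the first vertex of each set $N(v)$, $v\in I$, that contains $u$ but does not begin with $u$. At most $k-1$ colours are forbidden. At the end, the first vertex of each such $N(v)$ has a unique colour in it.

The two palettes are disjoint, so the combined colouring is conflict-free on all open neighbourhoods. It uses $k+O(\log k\log\Delta)$ colours. ∎

### The upper bound in Theorem 3

Suppose first that $\delta\ge2d$, which holds if $\delta\ge202\log\Delta$. As in [3], we pass to a random subset. Put each vertex into $S$ independently with probability $2d/\delta$. The mean of $|N(v)\cap S|$ lies between $2d$ and $2d\Delta/\delta$. By (1) and Lemma 4(a) with $D=\Delta^2$, we can choose $S$ so that
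$$d\le|N(v)\cap S|\le3d\Delta/\delta\qquad\text{for every }v.$$

Apply Lemma 5 with $\mathcal A=\emptyset$ and $R=4\Delta/\delta$. Take $\mathcal B$ to be the family of all sets $N[v]\cap S$ in the closed case, and of all sets $N(v)\cap S$ in the open case. Give one new colour to all vertices outside $S$. This uses $O(\log\Delta\log(2\Delta/\delta))$ colours.

If $\delta<2d$, then $\log(2\Delta/\delta)\ge\max\{1,\log(\Delta/d)\}=\Omega(\log\Delta)$. The bound for $\chi_{CN}$ follows from the upper bound in Theorem 2 with $k=\Delta+1$. ∎

## 4. An entropy lower bound

Let $n$ be a prime and $J\ge1$ an integer such that
$$r:=2^{J+1}\le n^{1/4}.$$
For $1\le j\le J$ and $\omega=(a,b)\in\mathbb F_n^2$, define the progression
$$P_j(\omega)=\{a+ib:0\le i<2^j\}\subseteq\mathbb F_n.$$
If $\omega$ is uniformly random, the $2^j$ terms $a+ib$ are uniform and pairwise independent.

For every $1\le j\le J$ and every ordered pair $\omega,\omega'\in\mathbb F_n^2$, possibly equal, introduce a *core vertex* $v(j,\omega,\omega')$ with *label* $P_j(\omega)\cup P_j(\omega')$. There are $Jn^4$ core vertices, and their labels have size at most $r$. Different vertices may have the same label.

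Call a graph *admissible* if:

- it contains all the core vertices;
- each of its other vertices also has a label, which is a possibly empty subset of $\mathbb F_n$ of size at most $r$;
- for every core vertex $v$, the set $N[v]$ consists exactly of the vertices whose labels meet the label of $v$.

For $x\in\mathbb F_n$, let $V_x$ be the set of vertices whose labels contain $x$.

**Proposition 7.** Let $G$ be admissible. Let $\varphi:V(G)\to Q$ be conflict-free on all open neighbourhoods, or on all closed neighbourhoods. Suppose that, for every $x\in\mathbb F_n$, at most $t$ colours of $Q$ occur fewer than three times on $V_x$. Then
$$t\ge\frac{J\log n}{240}.$$
In particular, $|Q|\ge J\log n/240$.

*Proof.* Put
$$U_j(\omega)=\bigcup_{x\in P_j(\omega)}V_x,\qquad\Gamma_j(\omega)=\varphi(U_j(\omega)).$$
For uniform $\omega$, the palette $\Gamma_j$ is a random subset of $Q$. We bound its Shannon entropy $H(\Gamma_j)$ from both sides.

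**Step 1: each scale has large entropy.** Fix $j$ and $\omega$, and write $U=U_j(\omega)$. Call a vertex of $U$ *rare* if its colour occurs at most twice on $U$. Since $U$ contains some $V_x$, there are at most $2t$ rare vertices. Let $M$ be the union of their labels, so that $|M|\le2tr$.

Suppose that $\Gamma_j(\omega')=\Gamma_j(\omega)$. Write $U'=U_j(\omega')$ and $v=v(j,\omega,\omega')$. Then
$$N[v]=U\cup U'\qquad\text{and}\qquad v\in U\cap U'.$$
Let $\gamma$ be a colour occurring exactly once on $N(v)$ or on $N[v]$, according to the type of colouring.

- If $\varphi(v)=\gamma$, then $\gamma$ occurs at most twice on $N[v]$, so $v$ is rare.
- If $\varphi(v)\ne\gamma$, then exactly one vertex $w$ of $U\cup U'$ has colour $\gamma$. Since $\varphi(U)=\varphi(U')$, we have $w\in U\cap U'$, and $w$ is rare.

In both cases $U'$ contains a rare vertex, so $P_j(\omega')$ meets $M$. For uniform $\omega'$, this has probability at most
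$$\frac{2^j|M|}{n}\le\frac{tr^2}{n}\le\frac{t}{\sqrt n}.$$
Thus every value of $\Gamma_j$ has probability at most $t/\sqrt n$. It follows that $t>0$ and
$$H(\Gamma_j)\ge\log(\sqrt n/t).\tag{5}$$

**Step 2: each colour contributes little entropy.** For $\gamma\in Q$, let
$$Z_\gamma=\{x\in\mathbb F_n:\gamma\notin\varphi(V_x)\},\qquad z_\gamma=|Z_\gamma|/n.$$
Each $x$ lies in at most $t$ of these sets, so $\sum_\gamma z_\gamma\le t$.

Fix $\gamma$, write $z=z_\gamma$, and let
$$p_j=\Pr(\gamma\notin\Gamma_j)=\Pr(P_j(\omega)\subseteq Z_\gamma).$$
Let $h$ be the binary entropy function. We claim that
$$\sum_{j=1}^Jh(p_j)\le60z.\tag{6}$$
If $z\in\{0,1\}$, every term vanishes. Otherwise we have
$$p_j\le z^2,\qquad1-p_j\le2^j(1-z),\qquad p_j\le\frac{z}{2^j(1-z)}.\tag{7}$$
The first inequality uses the first two terms of the progression, and the second is a union bound. The third is Chebyshev's inequality: by pairwise independence, the number of indices $i$ with $a+ib\notin Z_\gamma$ has mean $2^j(1-z)$ and variance $2^jz(1-z)$.

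We also have
$$h(p)=h(1-p)\le5p^{2/3}\qquad(0\le p\le1).\tag{8}$$
Indeed, the inequalities $p\ln\frac1p\le3p(p^{-1/3}-1)$ and $(1-p)\ln\frac1{1-p}\le p$ give $h(p)\le3p^{2/3}/\ln2$.

If $z\le1/2$, the geometric mean of the first and third bounds in (7) gives $p_j\le z^{3/2}2^{(1-j)/2}$. By (8),
$$\sum_jh(p_j)\le5z\sum_{j\ge1}2^{(1-j)/3}<25z.$$
If $z>1/2$, put $u_j=2^j(1-z)$. By (7) and (8), $h(p_j)\le5\min\{u_j,1/u_j\}^{2/3}$. Summing separately over $u_j\le1$ and $u_j>1$ gives
$$\sum_jh(p_j)\le\frac{10}{1-2^{-2/3}}<30<60z.$$
This proves (6).

The set $\Gamma_j$ is determined by the indicators of the events $\gamma\notin\Gamma_j$. Subadditivity of entropy and (6) therefore give
$$\sum_{j=1}^JH(\Gamma_j)\le60\sum_{\gamma\in Q}z_\gamma\le60t.\tag{9}$$

**Step 3: comparison.** By (5) and (9), $60t\ge J\log(\sqrt n/t)$. If $t\le n^{1/4}$, this gives $t\ge J\log n/240$. Otherwise put $y=n^{1/4}<t$. Since $J\le\log y\le2\sqrt y$, we have $J\log n\le4\log^2y\le16y<16t$, which is stronger. ∎

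## 5. The lower bounds in Theorems 1–3

We may assume that $\Delta\ge\Delta_0$ for a large absolute constant $\Delta_0$. For smaller $\Delta$, the $\Theta$-estimates hold after adjusting constants.

To cover bounded values of $k$ or $\Delta/\delta$, let $L$ be the line graph of $K_m$, where $m=\lfloor\Delta/2\rfloor+2$. It is $K_{1,3}$-free and regular of degree $\Delta-1$ or $\Delta$. Dębski and Przybyło [5] proved that $\chi_{CN}(L)=\Omega(\log m)$. Since $\chi_{CN}\le2\chi_{ON}$ [12],
$$\chi_{CN}(L),\ \chi_{ON}(L)=\Omega(\log\Delta).\tag{10}$$

For the other cases, use Bertrand's postulate to fix a prime $n$ with $\frac12\Delta^{1/10}\le n\le\Delta^{1/10}$. Given a parameter $\rho\in[4,\Delta]$, let $r=2^{J+1}$ be the largest power of two not exceeding $\min\{\rho,n^{1/4}\}$. Then $J\ge1$, and so
$$J\ge\frac{J+2}{3}>\frac13\log\min\{\rho,n^{1/4}\}=\Omega(\log\rho).$$
Consequently,
$$r\le\rho,\qquad Jn^4\le n^5\le\sqrt\Delta,\qquad J\log n=\Omega(\log\rho\log\Delta).\tag{11}$$

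Let $G_\rho$ be the graph on the core vertices in which two distinct vertices are adjacent when their labels meet. It is admissible, has no isolated vertices, and has at most $\sqrt\Delta$ vertices. Each of its neighbourhoods is covered by at most $r$ of the cliques $V_x$.

### Theorem 2 and Theorem 1(b)

For $k\ge5$, take $\rho=k-1$. Then $G_\rho$ is $K_{1,k}$-free, and Proposition 7 and (11) give
$$\chi_{CN}(G_\rho),\ \chi_{ON}(G_\rho)=\Omega(\log k\log\Delta).$$
For $k\in\{3,4\}$, use (10) instead. Since $\chi_{CN}\le ch^*_{CN}+1\le2ch^*_{CN}$, this completes the proof of Theorem 2.

Let $K_s^*$ be obtained from $K_s$ by subdividing every edge once, and call its $s$ original vertices *branch vertices*. Every pair of branch vertices is the open neighbourhood of a subdividing vertex. So the branch vertices get distinct colours in any colouring that is conflict-free on open neighbourhoods.

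The graph $K_k^*$ has maximum degree $k-1\le\Delta$ and is therefore $K_{1,k}$-free. Hence $F_{ON}(k,\Delta)\ge k$. Together with the previous bound and Theorem 1(a), this proves Theorem 1(b). ∎

### Theorem 1(c)

For $k\in\{3,4\}$, the claim follows from (10) when $\Delta_0$ is large. Suppose that $5\le k\le\Delta/24$, and take
$$\rho=\min\{k-1,\ \Delta/(6k)\}\ge4.$$

Start with $G_\rho$. For every $x\in\mathbb F_n$, add three disjoint copies of $K_{k-1}^*$. Label their branch vertices $\{x\}$ and their subdividing vertices $\emptyset$. Keep all existing edges, and join every two distinct vertices whose labels meet. The resulting graph $G$ is admissible and has no isolated vertices.

*The graph $G$ is $K_{1,k}$-free.* The neighbourhood of a core vertex is covered by at most $r\le k-1$ cliques. The neighbourhood of a branch vertex is covered by one clique $V_x$ and $k-2$ subdividing vertices. A subdividing vertex has degree two.

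*Its maximum degree is at most $\Delta$.* A core vertex has degree at most $\sqrt\Delta+3kr$, and a branch vertex has degree at most $\sqrt\Delta+4k$. Both are at most $\Delta$, because $4k\le3kr\le\Delta/2$.

Now let $\varphi:V(G)\to Q$ be conflict-free on all open neighbourhoods. The subdividing vertices have gained no neighbours, so the $k-1$ branch vertices of each copy have distinct colours. They therefore miss exactly $|Q|-k+1$ colours of $Q$.

A colour that occurs fewer than three times on $V_x$ is missed by the branch vertices of at least one of the three copies at $x$. Thus Proposition 7 applies with $t=3(|Q|-k+1)$, and gives
$$|Q|\ge k-1+\frac{J\log n}{720}=k-1+\Omega(\log\rho\log\Delta).$$
Finally, $\min\{k,\Delta/k\}\le6\rho\le\rho^3$, and the term $-1$ is absorbed when $\Delta_0$ is large. This proves (c). ∎

If $k\le\Delta^{1-\varepsilon}$, then $\min\{k,\Delta/k\}\ge k^\varepsilon$. Parts (a) and (c) then give the formula stated after Theorem 1.

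### Theorem 3

If $\Delta/4<\delta<\Delta$, use the graph $L$ and (10).

If $\sqrt\Delta\le\delta\le\Delta/4$, take $\rho=\Delta/\delta$. For each $x$, add vertices with label $\{x\}$ to $G_\rho$ until $|V_x|=\delta+1$. This is possible because $G_\rho$ has at most $\sqrt\Delta$ vertices. Join every two distinct vertices whose labels meet.

The resulting graph is admissible. Each label has between $1$ and $r$ elements, so every degree lies between $\delta$ and $r\delta\le\Delta$. By Proposition 7 and (11), both $\chi_{CN}$ and $\chi_{ON}$ are $\Omega(\log\Delta\log(2\Delta/\delta))$.

If $\delta<\sqrt\Delta$, use the graph just constructed for minimum degree $\lceil\sqrt\Delta\rceil$. Its degrees lie in $[\delta,\Delta]$, and it requires $\Omega(\log^2\Delta)$ colours. This completes the proof of Theorem 3. ∎
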